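\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eH}{e_{\mathrm H}}
\newcommand{\Vext}{V^{\mathrm{ext}}}
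\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\bind}{\mathrm{binding}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Binding Energy Expansion\\ for Mean-field Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binding energy of a trapped gas of $N$ bosons is the difference between the ground state energies of $N$ and $N-1$ particles at equal coupling. Bo{\ss}mann, Leopold, Mitrouskas and Petrat showed that in the mean-field limit it has an asymptotic expansion to all orders in $(N-1)^{-1}$. We give a short proof that uses no earlier result on the large-$N$ limit. It rests on one elementary lower bound on the Hamiltonian and on pairing the ground state with an approximate eigenvector. The lower bound also shows that the condensation hypothesis of the original theorem follows from its other hypotheses.
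\end{abstract}

\section{Introduction and Main Results}

Let $T=-\Delta+\Vext$ on $L^2(\R^d)$, $d\ge1$. A trapped gas of $n$ bosons with pair potential $w$ has the Hamiltonian
\begin{equation}
H(n,w)=\sum_{i=1}^nT_i+\sum_{1\le i<j\le n}w(x_i-x_j),
\end{equation}
acting on the space $\mathcal H^n_{\mathrm{sym}}$ of symmetric functions in $L^2(\R^{dn})$. We write $E(n,w)$ for its ground state energy. In the mean-field limit, $w=\lambda_Nv$ with $v$ fixed and $\lambda_N=(N-1)^{-1}$. The subject of this note is the binding energy
\begin{equation}
\Delta E(N,\lambda_Nv):=E(N,\lambda_Nv)-E(N-1,\lambda_Nv).
\end{equation}

Hartree theory gives $E(N,\lambda_Nv)$ to order $N$, and Bogoliubov theory gives the term of order one \cite{Seiringer,GS,LNSS}. Bo{\ss}mann, Petrat and Seiringer \cite{BPS} continued this expansion to all orders; see \cite{NN} for another approach to the first correction on the torus. For the binding energy, Nam \cite{Nam} found the first two terms on the torus. Bo{\ss}mann, Leopold, Mitrouskas and Petrat \cite{BLMP} then obtained the full expansion, also in a trap, by checking that the proof of \cite{BPS} carries over to $H(N-1,\lambda_Nv)$.

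That proof starts from the convergence of the low-lying spectrum established in \cite{LNSS}. It expands the ground state projection by a contour integral, and it controls the remainders through all moments of the number of excitations in the many-body ground state. Brooks and Mitrouskas \cite[Section~1.1]{BM}, in their work on the polaron, pointed out that approximate eigenvectors could replace the contour integral for the Bose gas as well. Their method still needs the convergence of the spectrum, in order to tell which eigenvalue has been approximated. We also use approximate eigenvectors, and we dispense with that input by means of two observations:
\begin{itemize}
\item Mollifying $v$ gives a lower bound on the Hamiltonian with an error of order one. It makes the ground states precompact in the Fock space of excitations.
\item By compactness, their overlap with the Bogoliubov ground state tends to one. A single scalar product then yields the energy to every order.
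\end{itemize}
No spectral gap, resolvent estimate or higher moment bound for the many-body Hamiltonian is needed, and neither is localization in Fock space. The systems with $N$ and $N-1$ particles are treated together.

We use the first two of the three hypotheses of \cite{BLMP}.

\begin{assumption}\label{ass1}
$\Vext$ is measurable, non-negative and locally bounded, and $\Vext(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{ass2}
The function $v:\R^d\to\R$ is measurable and even, $\|vf\|\le C\|f\|_{H^1}$ for all $f\in H^1(\R^d)$, and $\widehat v\ge0$ as a tempered distribution.
\end{assumption}

We recall the standard consequences; see \cite[Section~2.1]{BPS}. The operator $H(n,\lambda_Nv)$ is self-adjoint on the domain of $\sum_iT_i$ and has compact resolvent. The Hartree functional $\scp{f}{Tf}+\frac12\scp{f}{(v*|f|^2)f}$, $\|f\|=1$, attains its minimum $\eH$ at a function $\varphi>0$, unique up to a phase. Assumption~\ref{ass2} holds uniformly for the translates of $v$, so $v^2*\varphi^2$ and $v*\varphi^2$ are bounded. Put
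\begin{equation}
\bar v:=\scp{\varphi}{(v*\varphi^2)\varphi},\qquad
\mu:=\scp{\varphi}{T\varphi}+\bar v=\eH+\tfrac12\bar v,\qquad
h:=T+v*\varphi^2-\mu,
\end{equation}
and $p:=|\varphi\rangle\langle\varphi|$, $q:=1-p$. Then $h$ has compact resolvent and, for some $g>0$,
\begin{equation}\label{hartree}
h\varphi=0,\qquad h\ge gq,\qquad 1-\Delta\le C(1+h).
\end{equation}

\begin{theorem}\label{main}
Under Assumptions~\ref{ass1} and~\ref{ass2}, for every $a\in\N_0$,
\begin{equation}\label{expansion}
\Delta E(N,\lambda_Nv)=\sum_{\ell=0}^a\lambda_N^\ell E_\ell^{\bind}+O(\lambda_N^{a+1})\qquad\text{as }N\to\infty.
\end{equation}
Here $E_0^{\bind}=\mu$, and $E_\ell^{\bind}=E_\ell^{(0)}-E_\ell^{(1)}$ for $\ell\ge1$, with $E_\ell^{(s)}$ given by \eqref{closed}.
\end{theorem}

\begin{proof}
Subtract the case $s=1$ of Proposition~\ref{energies} from the case $s=0$. Formula \eqref{closed} is derived in Section~\ref{sec:closed}.
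\end{proof}

This is \cite[Theorem~4]{BLMP}, with the same coefficients. The third hypothesis made there is that $H(N,\lambda_Nv)-N\eH\ge c\sum_ih_i-O(N^{1/3})$ for some $c>0$. It was known for bounded $v$ \cite{GS} and for the Coulomb potential \cite{LNSS}, while the general case was left open in \cite[Section~2.1]{BPS}. In fact it always holds, with an error of order one.

\begin{theorem}\label{condensation}
Under Assumptions~\ref{ass1} and~\ref{ass2}, for every $\theta>0$ there is a constant $C_\theta$ such that
\begin{equation}
H(N,\lambda_Nv)-N\eH\ge(1-\theta)\sum_{i=1}^Nh_i-C_\theta\qquad\text{for all }N\ge2.
\end{equation}
\end{theorem}

\begin{proof}
This is the case $s=0$ of Proposition~\ref{lower}.
\end{proof}

\begin{remark}
Besides the facts just recalled, we quote two results. One is the basic spectral theory of the $N$-independent quadratic Hamiltonian, stated in Section~\ref{sec:energies}. The other is the Lagrange inversion formula, which serves only to write the coefficients as in \cite{BLMP}.

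Several of the devices are borrowed. The excitation representation is due to \cite{LNSS}, and its form for $N-1$ particles is that of \cite{BLMP}. The bounded part of $v$ is treated by Onsager's argument, as in \cite{Seiringer,GS}. For the Coulomb potential, a splitting into a bounded part of positive type and a small remainder appears in \cite[Section~2.5]{MP}. The commutator argument of Lemma~\ref{regularity} is the usual way to bound moments, applied in \cite{Nam,NN} to the many-body ground state.
\end{remark}

\begin{remark}
On the unit torus, with $\Vext=0$ and $\varphi=1$, the same proof gives \eqref{expansion} for the homogeneous gas. We do not repeat the evaluation of $E_2^{\bind}$ as a lattice sum in \cite{BLMP}. Nor do we treat the extensions beyond Assumptions~\ref{ass1} and~\ref{ass2}, such as bosonic atoms, that are mentioned in the remarks there.
\end{remark}

Section~\ref{sec:ham} rewrites the two Hamiltonians in terms of excitations, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:energies} expands the ground state energies. Section~\ref{sec:explicit} brings the coefficients into closed form. Constants never depend on $N$.

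\section{Proof of the Expansion}

Throughout, $s\in\{0,1\}$ is the number of removed particles, and
\[
n:=N-s,\qquad\lambda:=\lambda_N,\qquad\eps:=\lambda^{1/2}.
\]
Thus $\lambda(n-1)=1-s\lambda$, $s\lambda n=s$ and $\lambda n\le2$. We display the dependence on $s$ only where it matters.

\subsection{The Excitation Hamiltonians}\label{sec:ham}

For an even potential $w$ define
\begin{equation}
W[w](x,y):=w(x-y)-(w*\varphi^2)(x)-(w*\varphi^2)(y)+\scp{\varphi}{(w*\varphi^2)\varphi}.
\end{equation}
This function has mean zero against $\varphi^2$ in either variable, that is,
\begin{equation}\label{centered}
p_1W[w]p_1=p_2W[w]p_2=0.
\end{equation}
Let $W:=W[v]$ and $b:=v*\varphi^2-\bar v$, so that $b$ is bounded and $b\varphi\perp\varphi$. Inserting $v(x-y)=W(x,y)+b(x)+b(y)+\bar v$ into the Hamiltonian gives
\begin{equation}\label{G}
G_N:=H(n,\lambda v)-N\eH+s\mu=\sum_{i=1}^n\big(h_i-s\lambda b(x_i)\big)+\lambda\sum_{1\le i<j\le n}W(x_i,x_j).
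\end{equation}

Choose an orthonormal eigenbasis $\varphi_0=\varphi,\varphi_1,\varphi_2,\dots$ of $h$, with annihilation operators $a_i=a(\varphi_i)$, and let $W_{ijkl}:=\scp{\varphi_i\otimes\varphi_j}{W\varphi_k\otimes\varphi_l}$. The last sum in \eqref{G} equals $\frac12\sum W_{ijkl}a_i^*a_j^*a_ka_l$, and $W_{0j0l}=W_{i0k0}=0$ by \eqref{centered}. Sorting the other terms by their factors $a_0$ and $a_0^*$, we obtain
\begin{equation}\label{G2}
G_N=\bK_0+\lambda\Big(\bK_1a_0^*a_0+\big(\bK_2a_0^2+\bK_3a_0+\hc\big)+\bK_4\Big),
\end{equation}
where $\bK_0:=\dG(qhq)$ and, with all indices running from $1$ to $\infty$,
\begin{equation}
\begin{aligned}
\bK_1&:=\sum W_{i00l}\,a_i^*a_l, &
\bK_3&:=\sum W_{ij0l}\,a_i^*a_j^*a_l-s\,a^*(b\varphi),\\
\bK_2&:=\tfrac12\sum W_{ij00}\,a_i^*a_j^*,\qquad &
\bK_4&:=\tfrac12\sum W_{ijkl}\,a_i^*a_j^*a_ka_l-s\,\dG(qbq).
\end{aligned}
\end{equation}

These operators do not depend on $N$. They act on the bosonic Fock space $\cF$ over $\{\varphi\}^\perp$, and each changes the number operator $\cN=\dG(q)$ by a fixed amount. On $\cF$, the operator $\bK_0$ satisfies $\bK_0\ge g\cN$ and has compact resolvent. Since $v^2*\varphi^2$ is bounded, $\bK_1$ and $\bK_2$ have square integrable kernels, and the map $f\mapsto W(\varphi\otimes f)$ that defines the cubic part of $\bK_3$ is bounded. For $\bK_4$ we have $W^2\le C(1+h_1)$. The usual estimates on each sector of $\cF$ therefore give, with $\bK^\#$ standing for $\bK$ or $\bK^*$,
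\begin{equation}\label{Kbounds}
\begin{aligned}
\|\bK_1\xi\|+\|\bK_2^\#\xi\|&\le C\|(\cN+1)\xi\|,\\
\|\bK_3^\#\xi\|+\|\bK_4\xi\|&\le C\|(\cN+1)^2(\bK_0+1)^{1/2}\xi\|.
\end{aligned}
\end{equation}
In particular, every $\bK_i^\#$ maps $\cD$ into $\cS$, where
\begin{equation}
\cS:=\bigcap_{k\ge0}D(\cN^k),\qquad\cD:=\{\xi\in D(\bK_0):\bK_0\xi\in\cS\}\subset\cS.
\end{equation}
Both spaces are invariant under polynomially bounded functions of $\cN$.

Following \cite{LNSS}, we identify $\mathcal H^n_{\mathrm{sym}}$ with the range of $\one_n:=\one(\cN\le n)$ in $\cF$ by dropping the occupation number of $\varphi$, which equals $n-\cN$. Then $a_0$ contributes the square root of this number. Put
\[
\cM:=\cN+s-1,\qquad r(x):=\sqrt{\max(1-x,0)}.
\]
Since $\lambda(n-\cN)=1-\eps^2\cM$, the expression \eqref{G2} becomes
\begin{equation}\label{Heps}
\begin{split}
\bH(\eps):={}&\bK_0+\bK_1(1-\eps^2\cM)+\eps^2\bK_4\\
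&+\Big(\bK_2\,r(\eps^2\cM)\,r\big(\eps^2(\cM+1)\big)+\eps\,\bK_3\,r(\eps^2\cM)+\hc\Big).
\end{split}
\end{equation}
We regard $\bH(\eps)$ simply as a linear map from $\cD$ to $\cS$. It commutes with $\one_n$, because the factor following $\bK_2$ vanishes for $\cN\ge n-1$ and the one following $\bK_3$ vanishes for $\cN\ge n$. Hence
\begin{equation}\label{intertwine}
\one_n\xi\in D(G_N)\quad\text{and}\quad G_N\one_n\xi=\one_n\bH(\eps)\xi\qquad\text{for all }\xi\in\cD.
\end{equation}

Let $c_j$ be the Taylor coefficients of $r$ at zero. The bound $|r(x)-\sum_{j\le k}c_jx^j|\le C_k|x|^{k+1}$ holds for all real $x$: for $|x|\le\frac12$ it is Taylor's theorem, and otherwise each term on the left is $O(|x|^{k+1})$. So each function of $\cN$ in \eqref{Heps} can be expanded to order $\eps^k$, with a remainder bounded by $\eps^{k+1}$ times a polynomial in $\cN$. It follows that
\begin{equation}\label{taylor}
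\Big\|\bH(\eps)\xi-\sum_{j=0}^k\eps^j\bH_j\xi\Big\|\le C_{k,\xi}\,\eps^{k+1}\qquad\text{for each fixed }\xi\in\cD,\ k\in\N_0.
\end{equation}
The coefficients $\bH_j:\cD\to\cS$ are
\begin{equation}\label{Hj}
\begin{aligned}
\bH_0&=\bK_0+\bK_1+\bK_2+\bK_2^*,\\
\bH_2&=-\bK_1\cM-\big(\bK_2(\cM+\tfrac12)+\hc\big)+\bK_4,\\
\bH_{2j-1}&=c_{j-1}\bK_3\cM^{j-1}+\hc\qquad(j\ge1),\\
\bH_{2j}&=\textstyle\sum_{\nu=0}^jd_{j,\nu}\bK_2\cM^\nu+\hc\qquad(j\ge2),
\end{aligned}
\end{equation}
where $\sqrt{(1-tx)(1-t-tx)}=\sum_{j,\nu}d_{j,\nu}t^jx^\nu$. For $s=0$ and $s=1$ they are the operators called $\bH_j$ and $\widetilde{\bH}_j$, respectively, in \cite[Section~2.1]{BLMP}. The Bogoliubov Hamiltonian $\bH_0$ does not depend on $s$.

\subsection{The Lower Bound}\label{sec:lower}

\begin{proposition}\label{lower}
For every $\theta>0$ there is a constant $C_\theta$ such that $G_N\ge(1-\theta)\bK_0-C_\theta$ on $\mathcal H^n_{\mathrm{sym}}$, for all $N\ge2$ and $s\in\{0,1\}$.
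\end{proposition}

\begin{proof}
In \eqref{G} we have $\sum_ih_i=\bK_0$ and $|\lambda\sum_ib(x_i)|\le2\|b\|_\infty$, so only the pair term needs an estimate. Let $\rho_\delta$ be the centered Gaussian probability density of width $\delta$. Split
\[
v=v_\delta+w_\delta,\qquad v_\delta:=v*\rho_\delta,\qquad\text{so that}\qquad W=W[v_\delta]+W[w_\delta].
\]
Below, $C$ does not depend on $\delta$.

\smallskip\noindent\textbf{(a) The smooth part.}
The Fourier transform of $v_\delta$ is a tempered positive measure times a Gaussian, hence a finite positive measure. Thus $v_\delta$ is bounded, continuous and positive definite. With the signed measure $\sigma:=\sum_i\delta_{x_i}-n\varphi(x)^2\dd x$,
\[
\sum_{i,j=1}^nW[v_\delta](x_i,x_j)=\iint v_\delta(x-y)\dd\sigma(x)\dd\sigma(y)\ge0.
\]
Each of the $n$ diagonal terms is at most $4\|v_\delta\|_\infty$. Therefore
\begin{equation}\label{smooth}
\lambda\sum_{i<j}W[v_\delta](x_i,x_j)\ge-4\|v_\delta\|_\infty.
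\end{equation}

\noindent\textbf{(b) Smallness of the remainder.}
Let $\tau_z$ be the translation by $z$. As a multiplication operator, $w_\delta=\int\rho_\delta(z)(v-\tau_z^*v\tau_z)\dd z$. For $f\in H^1(\R^d)$,
\[
\big|\scp{f}{vf}-\scp{\tau_zf}{v\tau_zf}\big|\le\|f-\tau_zf\|\big(\|vf\|+\|v\tau_zf\|\big)\le C|z|\,\|f\|_{H^1}^2.
\]
Hence $\pm w_\delta\le C\delta(1-\Delta)$, and likewise for all translates of $w_\delta$. In particular $\|w_\delta*\varphi^2\|_\infty\le C\delta$. With \eqref{hartree} this gives
\begin{equation}\label{smallform}
\pm W[w_\delta]\le C\delta\,(1+h_1+h_2).
\end{equation}
Moreover, multiplication by $v(x_1-x_2)$ is bounded from $H^1(\R^{2d})$ to $L^2(\R^{2d})$, and the translations in $x_1$ are isometric and strongly continuous on both spaces. So the integral formula for $w_\delta$ also shows that
\begin{equation}\label{smallpair}
\gamma_\delta:=q_1q_2\,w_\delta(x_1-x_2)\,\varphi\otimes\varphi\longrightarrow0\quad\text{in }L^2(\R^{2d})\text{ as }\delta\to0.
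\end{equation}

\noindent\textbf{(c) Summation over pairs.}
Let $Q:=1-p_1p_2$. By \eqref{centered},
\[
W[w_\delta]=QW[w_\delta]Q+\big(|\gamma_\delta\rangle\langle\varphi\otimes\varphi|+\hc\big).
\]
Since $gQ\le h_1+h_2$, the first term is at least $-C\delta(h_1+h_2)$ by \eqref{smallform}. Summed over pairs and multiplied by $\lambda$, it is at least $-C\delta\,\bK_0$.

The second term gives $\lambda Aa_0^2+\hc$, with $A:=\frac12\iint\gamma_\delta(x,y)a_x^*a_y^*\dd x\dd y$. On vectors with $m$ excitations, $A$ has norm at most $(m+1)\|\gamma_\delta\|$. The operator $\lambda a_0^2$ commutes with $\cN$ and has norm at most $\lambda n\le2$. If $\Psi_m$ denotes the component of $\Psi\in\mathcal H^n_{\mathrm{sym}}$ with $\cN=m$, then
\[
|\scp{\Psi}{\lambda Aa_0^2\Psi}|\le2\|\gamma_\delta\|\sum_m(m+1)\|\Psi_{m+2}\|\,\|\Psi_m\|\le2\|\gamma_\delta\|\scp{\Psi}{(\cN+1)\Psi}.
\]
Using $g\cN\le\bK_0$, we arrive at
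\[
\lambda\sum_{i<j}W[w_\delta](x_i,x_j)\ge-C\big(\delta+\|\gamma_\delta\|\big)(\bK_0+1).
\]
By \eqref{smallpair} we can fix $\delta$ with $C(\delta+\|\gamma_\delta\|)\le\theta$. Adding \eqref{smooth} completes the proof.
\end{proof}

\subsection{The Two Ground State Energies}\label{sec:energies}

We use the following facts from \cite[Theorem~2.1]{LNSS}. The expression $\bH_0$ defines a closed quadratic form on the form domain of $\bK_0$. The associated self-adjoint operator satisfies
\begin{equation}\label{bog}
\bH_0\ge C^{-1}(\bK_0+\cN)-C,
\end{equation}
and the bottom $E_0$ of its spectrum is a simple eigenvalue. The hypotheses (A1) and (A2) of that theorem hold here: $v$ is infinitesimally form bounded, the Hartree minimizer is unique, $h\ge gq$, and $\varphi(x)v(x-y)\varphi(y)$ is the kernel of a non-negative Hilbert--Schmidt operator.

By \eqref{bog}, $\bH_0$ has compact resolvent. Let $\chi_0$ be its normalized ground state, and define the bounded operators
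\begin{equation}
\bP_0:=|\chi_0\rangle\langle\chi_0|,\qquad\bO:=\frac{1-\bP_0}{E_0-\bH_0}.
\end{equation}

\begin{lemma}\label{regularity}
If $z\in\R$, $\xi\in D(\bH_0)$ and $f:=(\bH_0-z)\xi\in\cS$, then $\xi\in\cD$. Consequently, all eigenvectors of $\bH_0$ lie in $\cD$, and $\bO$ maps $\cS$ into $\cD$.
\end{lemma}

\begin{proof}
For $k\in\N_0$ and $L\ge1$ let $\omega(m):=\min(m+1,L)^{k/2}$. The bounded operator $\omega=\omega(\cN)$ commutes with $\bK_0$ and $\bK_1$, and so preserves the form domain. Testing the equation with $\omega^2\xi$ gives, in the sense of forms,
\[
\scp{\omega\xi}{(\bH_0-z)\omega\xi}=\scp{\omega\xi}{\omega f}+\scp{\omega\xi}{[\bK_2+\bK_2^*,\omega]\xi}.
\]
We have $0\le\omega(m+2)-\omega(m)\le C_k\,\omega(m)/(m+1)$ uniformly in $L$. By \eqref{Kbounds}, the last term is therefore at most $C_k\|\omega\xi\|^2$ in modulus, and \eqref{bog} yields
\[
\|(\cN+1)^{1/2}\omega\xi\|^2\le C_{k,z}\big(\|\omega\xi\|^2+\|\omega f\|^2\big).
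\]
Letting $L\to\infty$, we see that $\xi\in D(\cN^{k/2})$ implies $\xi\in D(\cN^{(k+1)/2})$. Thus $\xi\in\cS$. Now $\bK_0\xi=f+(z-\bK_1-\bK_2-\bK_2^*)\xi$ holds weakly, and the right side is in $\cS$ by \eqref{Kbounds}. Hence $\xi\in\cD$. The case $f=0$ covers eigenvectors, and the claim on $\bO$ follows from $(\bH_0-E_0)\bO=\bP_0-1$.
\end{proof}

Since $\bH_j:\cD\to\cS$ and $\bO:\cS\to\cD$, the Rayleigh--Schr\"odinger recursion
\begin{equation}\label{RS}
e_j:=\sum_{i=1}^j\scp{\chi_0}{\bH_i\chi_{j-i}},\qquad
\chi_j:=\bO\sum_{i=1}^j(\bH_i-e_i)\chi_{j-i}\qquad(j\ge1)
\end{equation}
defines numbers $e_j$ and vectors $\chi_j\in\cD$, which depend on $s$ but not on $N$. We set $e_0:=E_0$ and $E_\ell^{(s)}:=e_{2\ell}$.

\begin{proposition}\label{energies}
Under Assumptions~\ref{ass1} and~\ref{ass2}, for $s\in\{0,1\}$ and $a\in\N_0$,
\begin{equation}
E(N-s,\lambda_Nv)=N\eH-s\mu+E_0+\sum_{\ell=1}^a\lambda_N^\ell E_\ell^{(s)}+O(\lambda_N^{a+1}).
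\end{equation}
\end{proposition}

\begin{proof}
Let $\cE_N=E(N-s,\lambda v)-N\eH+s\mu$ be the lowest eigenvalue of $G_N$, and let $\psi_N=\one_n\psi_N\in\cF$ be a corresponding normalized eigenvector. By \eqref{intertwine},
\begin{equation}\label{weak}
\scp{\psi_N}{\bH(\eps)\xi}=\cE_N\scp{\psi_N}{\xi}\qquad\text{for all }\xi\in\cD.
\end{equation}

\noindent\textbf{(a) The overlap $|\scp{\psi_N}{\chi_0}|$ tends to one.}
The variational principle, \eqref{intertwine} and \eqref{taylor} give
\[
\cE_N\|\one_n\chi_0\|^2\le\scp{\one_n\chi_0}{\bH(\eps)\chi_0}\longrightarrow E_0,
\]
so $\limsup\cE_N\le E_0$. By Proposition~\ref{lower}, both $\cE_N$ and $\scp{\psi_N}{\bK_0\psi_N}$ are then bounded. As $\bK_0$ has compact resolvent, every subsequence has a further subsequence along which $\cE_N\to\cE\le E_0$ and $\psi_N\to\psi$ in norm.

Let $\xi$ be an eigenvector of $\bH_0$ with eigenvalue $E>E_0$. It lies in $\cD$, and passing to the limit in \eqref{weak} gives $(E-\cE)\scp{\psi}{\xi}=0$. So $\psi$ is orthogonal to all such $\xi$. The eigenvectors of $\bH_0$ are complete and $E_0$ is simple, hence the unit vector $\psi$ is a multiple of $\chi_0$. This proves the claim.

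\smallskip\noindent\textbf{(b) Pairing with an approximate eigenvector.}
We have $\chi_j\perp\chi_0$ for $j\ge1$. By the choice of $e_j$, the vector to which $\bO$ is applied in \eqref{RS} is therefore orthogonal to $\chi_0$. Applying $E_0-\bH_0$ to $\chi_j$, we find
\[
\sum_{i=0}^j(\bH_i-e_i)\chi_{j-i}=0\qquad(j\ge0).
\]
Fix $k$, and put $\xi_\eps:=\sum_{j=0}^k\eps^j\chi_j$ and $e(\eps):=\sum_{j=0}^k\eps^je_j$. These identities and \eqref{taylor}, used for the fixed vectors $\chi_0,\dots,\chi_k$, show that $\|(\bH(\eps)-e(\eps))\xi_\eps\|=O(\eps^{k+1})$. By \eqref{weak},
\[
\big(\cE_N-e(\eps)\big)\scp{\psi_N}{\xi_\eps}=\scp{\psi_N}{(\bH(\eps)-e(\eps))\xi_\eps}=O(\eps^{k+1}).
\]
Since $\xi_\eps\to\chi_0$, part (a) gives $|\scp{\psi_N}{\xi_\eps}|\to1$. Thus $\cE_N=e(\eps)+O(\eps^{k+1})$.

\smallskip\noindent\textbf{(c) The odd orders vanish.}
The parity $\Pi:=(-1)^{\cN}$ satisfies $\Pi\bH_j=(-1)^j\bH_j\Pi$. As $E_0$ is simple, $\Pi\chi_0=\pm\chi_0$, and $\Pi$ commutes with $\bO$. Induction in \eqref{RS} shows that $\Pi\chi_j=\pm(-1)^j\chi_j$, with the same sign, and that $e_j=0$ for odd $j$. Taking $k=2a+1$ in (b) proves the proposition.
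\end{proof}

\section{Explicit Coefficients}\label{sec:explicit}

\subsection{All Orders}\label{sec:closed}

It remains to solve the recursion \eqref{RS}. Put $\bO_0:=-\bP_0$ and $\bO_m:=\bO^m$ for $m\ge1$. We show that
\begin{equation}\label{closed}
E_\ell^{(s)}=\sum_{\nu=1}^{2\ell}\ \sum_{\substack{\boldsymbol j\in\N^\nu\\|\boldsymbol j|=2\ell}}\ \sum_{\substack{\boldsymbol m\in\N_0^{\nu-1}\\|\boldsymbol m|=\nu-1}}\frac1{\kappa(\boldsymbol m)}\scp{\chi_0}{\bH_{j_1}\bO_{m_1}\bH_{j_2}\cdots\bO_{m_{\nu-1}}\bH_{j_\nu}\chi_0},
\end{equation}
where $\kappa(\boldsymbol m)$ is one plus the number of zero entries of $\boldsymbol m$. For $s=0$ and $s=1$, the right side is the definition of $E_\ell$ and $\widetilde E_\ell$, respectively, in \cite[Proposition~10]{BLMP}.

The argument is the classical passage from the Brillouin--Wigner to the Rayleigh--Schr\"odinger series, and it is purely algebraic. Treat $\eps$ as an indeterminate, and let $\bV:=\sum_{j\ge1}\eps^j\bH_j$, $\eta:=\sum_{j\ge1}\eps^je_j$ and $\chi:=\sum_{j\ge0}\eps^j\chi_j$. Then \eqref{RS} reads
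\[
\eta=\scp{\chi_0}{\bV\chi},\qquad(1+\eta\bO)\chi=\chi_0+\bO\bV\chi.
\]
Since $\bO\chi_0=0$, the second equation is $\chi=\chi_0+R(\eta)\bV\chi$, with $R(z):=\sum_{m\ge1}(-z)^{m-1}\bO_m$. Iterating it and inserting the result into the first equation gives
\[
\eta=F(\eta),\qquad F(z):=\sum_{i\ge0}\scp{\chi_0}{\bV\big(R(z)\bV\big)^i\chi_0}.
\]
The series $F$ is divisible by $\eps$, so this equation determines $\eta$ order by order.

The Lagrange inversion formula \cite{Gessel} states that, for a formal power series $F(z)$ over a commutative $\mathbb Q$-algebra, the equation $y=tF(y)$ is solved by $y=\sum_{\kappa\ge1}\kappa^{-1}t^\kappa[z^{\kappa-1}]F(z)^\kappa$. Here $[z^k]$ extracts the coefficient of $z^k$. In our case the algebra is $\mathbb C[[\eps]]$, and $F^\kappa$ is divisible by $\eps^\kappa$. We may therefore set $t=1$ and obtain
\[
\eta=\sum_{\kappa\ge1}\frac1\kappa\,[z^{\kappa-1}]F(z)^\kappa.
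\]
Write $F(z)^\kappa$ as a single expectation in $\chi_0$ by placing $\bP_0$ between its factors. A term with $\nu$ factors $\bV$ has $\nu-1$ slots between them. Of these, $\kappa-1$ contain $\bP_0=-\bO_0$, and for them we set $m_i=0$. The other $\nu-\kappa$ contain $(-z)^{m_i-1}\bO_{m_i}$ with $m_i\ge1$. The scalar prefactor of the term is
\[
(-1)^{\kappa-1}(-z)^{|\boldsymbol m|-\nu+\kappa}.
\]
It contributes to $[z^{\kappa-1}]$ exactly when $|\boldsymbol m|=\nu-1$, and then with a plus sign. Taking the coefficient of $\eps^{2\ell}$ gives \eqref{closed}, and the proof of Theorem~\ref{main} is complete.

\subsection{The First Order}

As an illustration we compute $E_1^{\bind}$, writing $\bH_j^{(s)}$ for the operators \eqref{Hj}. We have
\[
E_1^{(s)}=\scp{\chi_0}{\big(\bH_2^{(s)}+\bH_1^{(s)}\bO\bH_1^{(s)}\big)\chi_0}.
\]
Let $\bL:=a^*(b\varphi)+a(b\varphi)$ and $T':=q(T-\scp{\varphi}{T\varphi})q=q(h-b)q$. Then
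\[
\bH_1^{(0)}-\bH_1^{(1)}=\bL,\qquad
\bH_2^{(0)}-\bH_2^{(1)}=\bK_1+\bK_2+\bK_2^*+\dG(qbq)=\bH_0-\dG(T').
\]
Therefore
\begin{equation}
E_1^{\bind}=E_0-\scp{\chi_0}{\dG(T')\chi_0}+2\operatorname{Re}\scp{\chi_0}{\bL\bO\bH_1^{(0)}\chi_0}-\scp{\chi_0}{\bL\bO\bL\chi_0},
\end{equation}
in agreement with \cite[Section~3.1]{BLMP}. On the torus $b=0$, so the last two terms vanish and one recovers the coefficient found in \cite{Nam}.

\end{document}
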